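# A short proof of Schmidt's equivalence for category $\mathcal O$ over the $p$-adic Arens–Michael envelope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a split reductive Lie algebra over a $p$-adic field. Schmidt proved that base change from $U(\mathfrak g)$ to its Arens–Michael envelope identifies the parabolic category $\mathcal O^{\mathfrak p}$ with an explicit category of coadmissible modules. We give a direct proof, based on one estimate for PBW monomials and one ascending chain argument. It does not use flatness of the envelope over $U(\mathfrak g)$, the $p$-adic Harish-Chandra isomorphism, or any structure theory of the analytic category. It also shows that the finite-dimensionality of weight spaces, which is part of Schmidt's definition, is automatic.

## 1. The theorem

### Definitions

Let $K$ be a finite extension of $\mathbb Q_p$, with uniformiser $\varpi$ and $|p|=p^{-1}$. Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a split reductive Lie algebra over $K$ with simple roots $\Delta$. Fix $I\subseteq\Delta$. Let $\mathfrak p=\mathfrak l\oplus\mathfrak u$ be the corresponding standard parabolic subalgebra, and $\mathfrak u^-$ the opposite nilradical. Let $\Gamma_I$ be the monoid generated by the roots of $\mathfrak u$. Call a subset of $\mathfrak h^*$ **small** if it lies in a finite union of sets $\lambda-\Gamma_I$.

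For a $\mathfrak g$-module $V$, write $V_\mu$ for the weight space of $\mu\in\mathfrak h^*$ and put $V^{ss}=\bigoplus_\mu V_\mu$. This is a $\mathfrak g$-submodule. If $V=V^{ss}$, then $V$ is a *weight module*. Write $U=U(\mathfrak g)$, and let $\hat U$ be its Arens–Michael envelope, described in §2.

The category $\mathcal O^{\mathfrak p}$ consists of the finitely generated weight modules that are locally $\mathfrak u$-finite and are direct sums of finite-dimensional simple $\mathfrak l$-modules. As in [S, §3.5], all weights are $K$-valued.

The category $\hat{\mathcal O}^{\mathfrak p}$ consists of the coadmissible $\hat U$-modules $M$ for which there is a small set $\Pi$ such that:

1. every $m\in M$ is a convergent sum $\sum_{\mu\in\Pi}m_\mu$ with $m_\mu\in M_\mu$;
2. $\dim M_\mu<\infty$ for all $\mu\in\Pi$.

This is the definition in [S, §3.6], since weight spaces for $\mathfrak h$ and for $\hat U(\mathfrak h)$ agree by continuity.

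Let $Z\subseteq\hat Z$ be the centres of $U$ and $\hat U$. For a character $\chi:Z\to K$ and $N\in\mathcal O^{\mathfrak p}$, let $N^\chi$ be the submodule of vectors killed by a power of $\ker\chi$. For a continuous character $\theta:\hat Z\to K$ and $M\in\hat{\mathcal O}^{\mathfrak p}$, let $M^\theta$ be the closed span of the weight vectors killed by a power of $\ker\theta$. The blocks $\mathcal O^{\mathfrak p}_\chi$ and $\hat{\mathcal O}^{\mathfrak p}_\theta$ are defined by the conditions $N=N^\chi$ and $M=M^\theta$.

**Theorem.**

**(a)** *The functor $N\mapsto\hat N:=\hat U\otimes_UN$ is an equivalence $\mathcal O^{\mathfrak p}\to\hat{\mathcal O}^{\mathfrak p}$, with quasi-inverse $M\mapsto M^{ss}$.*

**(b)** *For every $\theta$, it identifies $\mathcal O^{\mathfrak p}_{\theta|Z}$ with $\hat{\mathcal O}^{\mathfrak p}_\theta$. Every nonzero block of $\mathcal O^{\mathfrak p}$ occurs for exactly one $\theta$. Each object of $\hat{\mathcal O}^{\mathfrak p}$ is a finite direct sum $M=\bigoplus_\theta M^\theta$ with $M^\theta\in\hat{\mathcal O}^{\mathfrak p}_\theta$, and there are no nonzero maps between different blocks.*

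**(c)** *A coadmissible module $M$ lies in $\hat{\mathcal O}^{\mathfrak p}$ if and only if $M^{ss}$ is dense in $M$ and has a small set of weights. In particular, condition 2 follows from condition 1.*

### Previous work

Parts (a) and (b) are Schmidt's main theorem [S, Thm. 4.3.1]. The decomposition in (b) is written there as a product of blocks. His proof uses three substantial inputs:

- Féaux de Lacroix's theory of diagonalisable modules and their closed submodules [F];
- flatness of $U\to\hat U$, deduced from [S2];
- Kohlhaase's $p$-adic Harish-Chandra isomorphism [K].

It constructs completed Verma modules, classifies the simple objects, and proves finite length in each block. It then shows that an object meets only finitely many blocks, and concludes by dévissage.

Later analogues take a similar route. Dupré's proof for quantum groups [Du] follows Schmidt's, in his words, "almost identically". Huyghe and Schmidt [HS] adapt the method to crystalline distribution algebras. Peña Vázquez [P] treats triangular decompositions with finite-dimensional middle factor, using analytic Verma modules and Jordan–Hölder series. I know of no earlier proof of (a) and (b) simpler than the original.

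### What is new

The contributions here are the proof and part (c). The proof uses none of the three inputs above. For (a) it needs no Verma modules, simple objects, central characters or dévissage, and it treats all parabolics at once.

The main point is that $M^{ss}$ is finitely generated. Its weights are $p$-adically bounded. An elementary estimate (Lemma 3) then shows that a single Banach completion $U_r$ of $U$ kills no nonzero finitely generated subquotient of $M^{ss}$. Since $U_r\otimes_{\hat U}M$ is noetherian, finite generation follows.

The idea of using one noetherian algebra $U_r$ comes from [S, §4.3]. There it is combined with Schraen's nonvanishing lemma for simple modules to bound the number of blocks. Lemma 3 extends Schraen's lemma, with a different proof. Lemmas 1, 2 and 6 are known statements, which we credit and prove in full.

## 2. Background

Choose a basis of $\mathfrak g$ consisting of a Chevalley basis of $[\mathfrak g,\mathfrak g]$ and a basis of the centre. Let $h_1,\dots,h_l$ be its members in $\mathfrak h$, and put $|\mu|=\max_i|\mu(h_i)|$ for $\mu\in\mathfrak h^*$. Roots take integer values on the $h_i$, so **small sets are bounded** for this norm.

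Write PBW monomials as $f^ah^be^c$, with multi-indices $a,b,c$ and factors in $U(\mathfrak n^-)$, $U(\mathfrak h)$, $U(\mathfrak n)$ respectively. Since positive roots have positive height:

> $(*)$ Only finitely many monomials $e^c$ have any given weight, and likewise for the $f^a$.

For $r\ge1$ the norm
$$\Big\|\sum t_{abc}\,f^ah^be^c\Big\|_r=\max|t_{abc}|\,r^{|a|+|b|+|c|}$$
on $U$ is submultiplicative. Let $U_r$ be the completion. Then $\hat U=\varprojlim U_r$ is the algebra of PBW series that converge for every $r$.

The algebra $\hat U$ is Fréchet–Stein ([S1, Thm. 2.3], [AW, §6]), which is what allows one to speak of coadmissible modules. From now on $r$ denotes a sufficiently large power of $p$. We use only the following general properties of Fréchet–Stein algebras [ST, §3, in particular Cor. 3.1, Rem. 3.2, Cor. 3.4 and Lem. 3.6].

- **(F1)** $U_r$ is noetherian, and is flat as a right $\hat U$-module.
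- **(F2)** A coadmissible module $M$ is canonically a Fréchet space with continuous $\hat U$-action, and $U_r\otimes_{\hat U}M$ is finitely generated over $U_r$.
- **(F3)** Finitely presented $\hat U$-modules are coadmissible. Every $\hat U$-linear map between coadmissible modules is continuous and has closed image.

In a Fréchet space over $K$, a family is summable exactly when it tends to zero, and its terms may then be regrouped freely. Finite-dimensional subspaces are closed.

## 3. Three lemmas

The first lemma is classical algebra; compare [H, §9.3] and [S, §3.5].

**Lemma 1.** *A finitely generated weight module $N$ lies in $\mathcal O^{\mathfrak p}$ if and only if its set of weights is small. In that case its weight spaces are finite-dimensional, and each $v\in N$ is killed by all but finitely many $e^c$.*

*Proof.* Let $N\in\mathcal O^{\mathfrak p}$, and choose a finite-dimensional $\mathfrak l$-stable generating subspace $V_0$. Then $V=U(\mathfrak u)V_0$ is finite-dimensional and $\mathfrak p$-stable, so $N=U(\mathfrak u^-)V$. Hence the set of weights is small, and the weight spaces are finite-dimensional by $(*)$.

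Conversely, suppose the set of weights is small, and let $v\in N_\mu$. Choose $d\in\mathfrak h$ with $\alpha(d)=0$ for $\alpha\in I$ and $\alpha(d)=1$ for $\alpha\in\Delta\setminus I$. Every weight $\nu$ of $U(\mathfrak p)v$ satisfies $(\nu-\mu)(d)\in\mathbb Z_{\ge0}$. A small set contains only finitely many such $\nu$, because each generator of $\Gamma_I$ takes a positive integer value on $d$.

By $(*)$, only finitely many $e^cv$ are therefore nonzero. By $(*)$ again, $U(\mathfrak p)v=U(\mathfrak n^-\cap\mathfrak l)U(\mathfrak n)v$ is finite-dimensional. So $N$ is locally $\mathfrak p$-finite. The centre of $\mathfrak l$ lies in $\mathfrak h$ and acts diagonalisably, so $N$ is a semisimple $\mathfrak l$-module by Weyl's theorem. ∎

The second lemma says that weight expansions are unique. It is a special case of a result of [F]. We prove it with the limit $\lim T^{n!}$ familiar from Hida's ordinary projector.

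**Lemma 2.** *Let $M$ be coadmissible, let $S$ be small, and let $m=\sum_{\mu\in S}m_\mu$ be a convergent sum with $m_\mu\in M_\mu$. If $m=0$, then every $m_\mu$ is zero. Consequently, if $m\in M_\lambda$, then $m=m_\lambda$, where $m_\lambda=0$ for $\lambda\notin S$.*

*Proof.* Suppose $m=0$ and fix $\lambda\in S$. For $k\in\mathbb Z$ put
$$S_k=\{\mu\in S:|\mu-\lambda|\le|\varpi|^k\},\qquad s_k=\sum_{\mu\in S_k}m_\mu .$$
Since $S$ is bounded, $s_k=m=0$ for $k\ll0$.

The residue field of $K$ is finite. So on the disc $|t|\le1$ of $K$, the polynomials $1-t^{n!}$ converge uniformly to the indicator function of $|t|<1$. For $\mu\in S_k$, the operators $T_i=\varpi^{-k}(h_i-\lambda(h_i))$ act on $M_\mu$ by the scalars $\varpi^{-k}(\mu-\lambda)(h_i)$. These lie in the disc, and they all have absolute value $<1$ exactly when $\mu\in S_{k+1}$. Therefore
$$s_{k+1}=\lim_{n\to\infty}\ \prod_{i=1}^l\big(1-T_i^{\,n!}\big)\,s_k .$$
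By induction every $s_k$ is zero. As the $m_\mu$ tend to zero and $\bigcap_kS_k=\{\lambda\}$, we get $m_\lambda=\lim_k s_k=0$.

For the last assertion, replace $m_\lambda$ by $m_\lambda-m$ and $S$ by $S\cup\{\lambda\}$. ∎

The third lemma is the key estimate.

**Lemma 3.** *Let $N\in\mathcal O^{\mathfrak p}$, and suppose $|\nu|\le r$ for every weight $\nu$ of $N$. Then the natural map $N\to U_r\otimes_UN$ is injective.*

*Proof.* Fix $\mu$. Let $\pi:N\to N_\mu$ be the weight projection, and choose an ultrametric norm on the finite-dimensional space $N_\mu$.

Let $v\in N$ be a weight vector. By Lemma 1, $e^cv\neq0$ for only finitely many $c$. For each such $c$, $(*)$ shows that $\pi(f^ae^cv)\ne0$ for only finitely many $a$. So the norms of all the vectors $\pi(f^ae^cv)$ are bounded by a constant $C_v$. Moreover, $h^b$ acts on a nonzero $e^cv$ by a scalar of absolute value at most $r^{|b|}$. Thus $\|\pi(f^ah^be^cv)\|\le C_v\,r^{|b|}$, and hence
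$$\|\pi(uv)\|\le C_v\,\|u\|_r\qquad(u\in U).$$

The pairing $\langle u,v\rangle=\pi(uv)$ therefore extends, by continuity in $u$, to a bilinear map $U_r\times N\to N_\mu$. For $x\in U$, the identity $\langle ux,v\rangle=\langle u,xv\rangle$ persists by density. We obtain a linear map $U_r\otimes_UN\to N_\mu$ that sends $1\otimes v$ to $\pi(v)$ for every $v\in N$. So if $1\otimes v=0$, all weight components of $v$ vanish. ∎

## 4. The equivalence

**Proposition 4.** *Let $N\in\mathcal O^{\mathfrak p}$. Then $\hat N\in\hat{\mathcal O}^{\mathfrak p}$, and $v\mapsto1\otimes v$ is an isomorphism $N\to\hat N^{ss}$.*

*Proof.* Since $U$ is noetherian, $\hat N$ is finitely presented, hence coadmissible. For large $r$, the injection of Lemma 3 factors through $\hat N$. So we may regard $N$ as a submodule of $\hat N$.

An element of $\hat N$ is a finite sum of products $uv$, with $u\in\hat U$ and $v\in N$ a weight vector. Expanding each $u$ as a PBW series writes this element as a convergent sum of weight vectors of $N$. Now collect terms of equal weight. Each $N_\mu$ is finite-dimensional, hence closed, so the element takes the form
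$$\sum_\mu v_\mu,\qquad v_\mu\in N_\mu. \tag{1}$$
The weights of $N$ form a small set, so Lemma 2 gives $\hat N_\mu=N_\mu$ for all $\mu$. Both assertions follow. ∎

**Proposition 5.** *Let $M$ be coadmissible, and let $N\subseteq M^{ss}$ be a $\mathfrak g$-submodule whose set of weights is small. Then $N\in\mathcal O^{\mathfrak p}$, and the natural map $\hat N\to M$ is an isomorphism onto the closure of $N$.*

*Proof.* Let $A\subseteq N$ be a finitely generated submodule. By Lemma 1 it lies in $\mathcal O^{\mathfrak p}$. The map $\hat A\to M$ is continuous by (F3), so it sends a series of the form (1) to the same series summed in $M$. By Lemma 2 it is injective.

Fix $r$ such that $|\nu|\le r$ for all weights $\nu$ of $N$. By (F1), each such $A$ gives an embedding
$$U_r\otimes_UA=U_r\otimes_{\hat U}\hat A\ \hookrightarrow\ U_r\otimes_{\hat U}M .$$
The target is a noetherian $U_r$-module by (F1) and (F2). Choose $A$ so that the image is maximal.

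Let $v\in N$ and put $B=A+Uv$. The modules $U_r\otimes_UA$ and $U_r\otimes_UB$ both embed in $U_r\otimes_{\hat U}M$, and by maximality they have the same image. So $U_r\otimes_UA\to U_r\otimes_UB$ is surjective, which means that
$$U_r\otimes_U(B/A)=0 .$$
But $B/A$ lies in $\mathcal O^{\mathfrak p}$, and its weights are among those of $N$. Lemma 3 gives $B/A=0$, so $v\in A$.

Thus $N=A$ lies in $\mathcal O^{\mathfrak p}$, and $\hat N\to M$ is injective. Its image is closed by (F3), and contains $N$ as a dense subspace by (1). ∎

**Proof of (a) and (c).** Suppose a coadmissible module $M$ satisfies condition 1. Then $M^{ss}$ is dense, and by Lemma 2 all its weights lie in the small set $\Pi$.

Now let $M$ be any coadmissible module such that $M^{ss}$ is dense and has a small set of weights. Proposition 5 shows that $M^{ss}\in\mathcal O^{\mathfrak p}$ and that
$$\hat U\otimes_UM^{ss}\longrightarrow M \tag{2}$$
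is an isomorphism. Hence $M\in\hat{\mathcal O}^{\mathfrak p}$ by Proposition 4. This proves (c).

The isomorphism (2) and the isomorphism $N\to\hat N^{ss}$ of Proposition 4 are natural. This proves (a). ∎

**Remark.** The functor $N\mapsto\hat N$ is exact on $\mathcal O^{\mathfrak p}$: it is right exact, and it preserves injections by Proposition 5. It also sends a generalised Verma module $U\otimes_{U(\mathfrak p)}V$ to Schmidt's module $\hat U\otimes_{\hat U(\mathfrak p)}V$. Indeed, in $\hat U\otimes_{U(\mathfrak p)}V$ the relation $y\otimes v=1\otimes yv$ extends by continuity to all $y\in\hat U(\mathfrak p)$.

## 5. Blocks

To compare the two notions of block we need only the following fact, due to Kohlhaase [K, §2.1]. We give an elementary proof using the Adams operations of the Hopf algebra $U$.

**Lemma 6.** *$Z$ is dense in $\hat Z$.*

*Proof.* Symmetrisation gives an $\operatorname{ad}\mathfrak g$-stable decomposition $U=\bigoplus_kU^{(k)}$, where $U^{(k)}$ is the finite-dimensional span of the powers $x^k$ with $x\in\mathfrak g$ [Di, §2.4]. Write $u^{(k)}$ for the components of $u$. We claim that
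$$\|u^{(k)}\|_r\le\|u\|_{pr}. \tag{3}$$

It suffices to treat a PBW monomial $u=x_1\cdots x_n$. For an integer $t\geq1$, let $\Psi_t:U\to U^{\otimes t}\to U$ be iterated comultiplication followed by multiplication. The multinomial theorem gives $\Psi_t(x^k)=t^kx^k$ for $x\in\mathfrak g$, so
$$\Psi_t(u)=\sum_{k\le n}t^ku^{(k)}.$$
On the other hand, $\Psi_t(u)$ is a sum of rearrangements of the product $x_1\cdots x_n$, so $\|\Psi_t(u)\|_r\le r^n$. Lagrange interpolation at $t=1,\dots,n+1$ has denominators dividing $n!$. Hence $\|u^{(k)}\|_r\le|n!|^{-1}r^n\le(pr)^n$, which proves (3).

By (3), the truncations $\tau_j(u)=\sum_{k\le j}u^{(k)}$ extend to an equicontinuous family of maps $\hat U\to\bigoplus_{k\le j}U^{(k)}\subset\hat U$ commuting with $\operatorname{ad}\mathfrak g$. They converge pointwise to the identity on $U$, hence on $\hat U$. If $z\in\hat Z$, then $\tau_j(z)\in Z$ and $\tau_j(z)\to z$. ∎

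**Proof of (b).** Let $M\in\hat{\mathcal O}^{\mathfrak p}$, $N=M^{ss}$ and $\chi=\theta|Z$. By Lemma 6 and the continuity of $z\mapsto z-\theta(z)$, the ideal $\ker\chi$ is dense in $\ker\theta$. These two ideals therefore have the same image in each finite-dimensional algebra $\operatorname{End}_K(M_\mu)$. So $M^\theta$ is the closure of $N^\chi$, and Proposition 5 gives
$$M^\theta=\hat U\otimes_UN^\chi. \tag{4}$$
By Proposition 4, $M^\theta=M$ if and only if $N^\chi=N$. This identifies the blocks.

Next, let $\chi$ be any character of $Z$ with $\mathcal O^{\mathfrak p}_\chi\ne0$. Then $Z$ acts by $\chi$ on some nonzero vector $v$ of some $N\in\mathcal O^{\mathfrak p}$. By Lemma 6, $\hat Z$ preserves the closed line $Kv\subseteq\hat N$. It acts on this line by a continuous character extending $\chi$, and this extension is unique by density.

Finally, each $N\in\mathcal O^{\mathfrak p}$ has the classical finite decomposition $N=\bigoplus_\chi N^\chi$ [H, §§1.2, 1.12]. This holds over $K$ because $N$ has a finite filtration whose quotients are highest weight modules, and $Z$ acts on each of these by a $K$-valued character. There are no nonzero maps between different blocks of $\mathcal O^{\mathfrak p}$, since distinct ideals $\ker\chi$ are comaximal. By (a) and (4), both statements carry over to $\hat{\mathcal O}^{\mathfrak p}$. ∎
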